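\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\obj}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}[2]{\mathrm{KL}(#1\,\|\,#2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{arg\,min}
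\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\allowdisplaybreaks

\begin{document}

\title{Almost-linear-time Sampling of Weighted $\ell_p$-norm Flows and
Voltages via Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that sampling is as easy as optimization for weighted
$(\ell_2^2+\ell_p^p)$ objectives. Fix $p\ge2$, and let $\obj$ be such an
objective, with any linear term, on any affine subspace. We sample from
the density proportional to $e^{-\obj}$, to high accuracy in total
variation, by minimizing polylogarithmically many objectives of the same
form. No warm start is needed, and the dependence on the weights and the
temperature is polylogarithmic. On a graph with $m$ edges this gives
samplers for $\ell_p$-norm flows and voltages that run in $m^{1+o(1)}$
time. The proof combines a transport inequality for these densities, a
representation of smooth convex potentials as Gaussian mixtures, and a
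proximal correction whose cost in relative entropy is smaller than the
progress of the sampler.
\end{abstract}

\maketitle

\section{Introduction}

Many problems on networks ask for a vector of least cost under linear
constraints. For a graph with $m$ edges and signed incidence matrix
$B\in\R^{E\times V}$, the flow and voltage problems with demands $b$ are
\[
 \min_{B^\top f=b}\ \sum_e\phi_e(f_e)
 \qquad\text{and}\qquad
 \min_v\ b^\top v+\sum_e\phi_e\big((Bv)_e\big).
\]
Each has a sampling version, in which we draw a feasible point with
density proportional to $\exp(-\text{cost})$. For voltages these
densities are the gradient fields of statistical mechanics, such as the
anharmonic crystal. With a general matrix in place of $B$, they are the
posteriors of Bayesian regression. Sampling is at least as hard as
optimization, since scaling up the cost concentrates the density at the
minimizer.

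For quadratic costs the two versions are equivalent. A Gaussian sample is
the solution of one randomly perturbed least squares problem \cite{PY10},
so the Laplacian solver of Spielman and Teng \cite{ST04} handles both in
nearly-linear time.

Beyond quadratic costs, optimization has advanced much further than
sampling. Bubeck et al.\ \cite{BCLL18} and Adil et al.\ \cite{AKPS19}
improved on interior point methods for $\ell_p$-norm regression. Kyng et
al.\ \cite{KPSW19} reached almost-linear time for flows with unit
$\ell_p$-weights and large $p$. Adil, Bullins, Kyng and Sachdeva
\cite{ABKS21} did so for weighted $(\ell_2^2+\ell_p^p)$ flows and
voltages on slightly dense graphs, again for large $p$. Chen et al.\
\cite{CKL22} then minimized convex flow costs on all graphs in
$m^{1+o(1)}$ time, and Wice \cite{Wice26} recently gave a nearly-linear
time algorithm for minimum-cost flow.

General samplers do not come close to these running times. Methods that
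apply to every log-concave density evaluate it a number of times that is
more than linear in the dimension, even after rounding; see \cite{KV26}
for recent bounds. Gradient methods such as \cite{LST21,CCRZ26} depend
polynomially on a smoothness constant or a condition number. An
$\ell_p^p$ objective is neither smooth nor strongly convex, and weights
make its conditioning arbitrarily bad. For condition number two, a
subpolynomial number of gradient queries is now known to suffice when
computation between queries is unrestricted \cite{Ope26}; see also
\cite{GYH26}.

In this paper we extend the Gaussian equivalence to every fixed $p\ge2$.
We reduce sampling for the objectives of \cite{ABKS21} to
polylogarithmically many calls to an optimizer. The reduction works for
arbitrary matrices, and it turns each high-accuracy optimizer into a
sampler. To our knowledge, no such reduction, and no almost-linear time
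sampler on general weighted graphs, was known for any $p>2$.

\section{Our Results}\label{sec:results}

Throughout, $p\ge2$ is fixed. Constants in $O(\cdot)$ and $\lesssim$
depend only on $p$. We work in the real RAM model, with elementary
functions and with uniform and Gaussian random numbers.

\head{Mixed $\ell_2$-$\ell_p$-norm sampling.}
Let $\X=y^\circ+\Lin\subseteq\R^m$ be an affine subspace of dimension
$d\ge1$, where the point $y^\circ$ is given. Consider
\begin{equation}\label{eq:obj}
 \obj(y)=\sum_{e=1}^m\phi_e(y_e),\qquad
 \phi_e(t)=g_et+r_et^2+s_e|t|^p,\qquad r_e,s_e\ge0 .
\end{equation}
The instance is \emph{$U$-bounded} if $|g_e|,|y^\circ_e|\le U$ and
$1/U\le r_e+s_e\le U$ for all $e$. Let $\mu$ be the probability measure
on $\X$ with density proportional to $e^{-\obj}$. An \emph{optimization
call} minimizes over $\X$ an objective of the form \eqref{eq:obj}, with
coefficients of our choice. Weighted least squares is the case $s=0$. For
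an error $\eps\in(0,1/2]$, we write $\ell=\log(2mU/\eps)$.

\begin{theorem}[Reduction from Sampling to Optimization]\label{thm:main}
Given a $U$-bounded instance, we can output a point whose law is within
total variation distance $\eps$ of $\mu$, using $\ell^{O(1)}$
optimization calls and $m\ell^{O(1)}$ further operations in expectation.
\end{theorem}

The calls can be approximate, as we show in Appendix~\ref{app:inexact}.

\head{Flows, voltages and regression.}
A graph instance consists of a connected graph, coefficients $g,r,s$ with
$r_e+s_e>0$ on every edge, and demands $b\perp\one$. We assume that all
nonzero input numbers, and $\eps$, have absolute value between
$2^{-\mathrm{polylog}(m)}$ and $2^{\mathrm{polylog}(m)}$.

\begin{theorem}[Flow Sampling Result]\label{thm:flow}
In $m^{1+o(1)}$ time we can sample, to total variation distance $\eps$,
from the density proportional to $e^{-\obj(f)}$ on $\{f:B^\top f=b\}$.
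\end{theorem}

\begin{theorem}[Voltage Sampling Result]\label{thm:voltage}
In $m^{1+o(1)}$ time we can sample, to total variation distance $\eps$,
from the density proportional to $e^{-b^\top v-\obj(Bv)}$ on the voltages
that vanish at a given vertex.
\end{theorem}

\begin{theorem}[General Matrices Sampling Result]\label{thm:matrix}
Every $U$-bounded instance can be sampled to total variation distance
$\eps$ with $m^{\frac{p-2}{3p-2}}\ell^{O(1)}$ linear system solves.
\end{theorem}

The last theorem covers $c^\top x+\|Mx\|_2^2+\|Nx\|_p^p$ under linear
constraints on $x$, by the substitution $y=(Mx,Nx)$.

\head{Background: the proximal sampler.}
For weights $w>0$, put $\|z\|_w^2=\sum_ew_ez_e^2$. Let $\N_w$ be the
Gaussian on $\Lin$ with density proportional to $e^{-\|z\|_w^2/2}$. We
sample it by one least squares call, which projects a vector of
independent $N(0,1/w_e)$ variables onto $\Lin$. The proximal sampler of
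Lee, Shen and Tian \cite{LST21} adds noise $\N_w$ to the current point to
obtain $z$, and then draws the next point from
\[
 \pi_z(y)\ \propto\ \exp\big(-\obj(y)-\tfrac12\|y-z\|_w^2\big).
\]
Chen et al.\ \cite{CCSW22} bound its progress in terms of the Wasserstein
distance to $\mu$. We need weights for which this distance is small, and
a way to sample from $\pi_z$.

\head{A transport inequality.}
Define
\[
 \omega_e(t)=r_e+s_et^{p-2},\qquad \sigma_e=(\E_\mu y_e^2)^{1/2},\qquad
 \bar w_e=\omega_e(\sigma_e),\qquad P(y)=\sum_es_e|y_e|^p .
\]
Note that $\omega_e(|t|)\le\phi_e''(t)\le p^2\omega_e(|t|)$. The Hessian
of $\obj$ may vanish, yet $\mu$ behaves as if $\obj$ were strongly convex
in $\|\cdot\|_{\bar w}$.

\begin{theorem}[Structural Result]\label{thm:structure}
For every instance,
\[
 \Omega(1)\,\Cov(\N_{\bar w})\preceq\Cov(\mu)
 \preceq O(\log^{p-2}(2m))\,\Cov(\N_{\bar w}).
\]
If the instance is $U$-bounded, then for every law $\nu$ on $\X$ there is
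a coupling of $X\sim\nu$ and $Y\sim\mu$ with
\[
 \E P(X-Y)\lesssim\KL{\nu}{\mu},\qquad
 \E\|X-Y\|_{\bar w}^2\le\ell^{O(1)}\,\KL{\nu}{\mu}+\eps^2 .
\]
\end{theorem}

Magazinov and Peled \cite{MP20} and Dario \cite{Dar23} proved variance
bounds for such degenerate potentials on lattices.
Theorem~\ref{thm:structure} loses logarithmic factors, but it allows all
subspaces, weights and linear terms. The algorithm does not know
$\sigma$. It estimates $\sigma$ from its own samples, as iteratively
reweighted least squares does from its iterates.

\head{Gaussian mixtures.}
Where the curvature is bounded above and below, least squares calls
suffice.

\begin{theorem}[Well-Conditioned Sampling Result]\label{thm:mixture}
Let $F(y)=\sum_ef_e(y_e)$, where $f_e\in C^2(\R)$ and
$w_e/\kappa\le f_e''\le w_e$. Let $c\in\X$ be given, let
$G^2=\sum_ef_e'(c_e)^2/w_e$, and let $\delta\in(0,1/2]$. We can sample
from the density proportional to $e^{-F}$ on $\X$, to total variation
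distance $\delta$, with $O(\kappa\log^2(\kappa m(1+G)/\delta))$ least
squares calls. Each call needs $O(m)$ expected operations and evaluations
of $f_e,f_e',f_e''$.
\end{theorem}

Gibbs samplers with Gaussian conditionals are classical for particular
potentials \cite{AM74,PSW13}, and Ascolani and Zanella \cite{AZ25} prove
entropy contraction for the probit sampler. We use the heat equation to
construct such a sampler for every smooth convex potential.

\head{Correcting samples by optimization.}
Far from equilibrium, some coordinates must move well beyond their
estimated range, where the curvature is much larger than $w_e$. We
linearize the excess cost, sample with Theorem~\ref{thm:mixture}, and
apply the proximal map of the excess to the sample. Composite samplers
such as \cite{LST21,LC26} assume a sampling oracle for the nonsmooth
term, whereas we only minimize it. Our step therefore does not preserve
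$\mu$. However, if we enlarge the estimated ranges by a factor $A$, then
up to logarithmic factors the step removes an $A^{2-p}$ fraction of the
relative entropy and adds back at most an $A^{1-p}$ fraction. A
polylogarithmic $A$ gives geometric convergence.

\section{Main Algorithm}\label{sec:algo}

This section proves Theorems \ref{thm:main}--\ref{thm:matrix}. The case
$p=2$ is Gaussian, so we assume $p>2$. Let $\gamma_e(w)$ be the standard
deviation of coordinate $e$ under $\N_w$. Then
\begin{equation}\label{eq:gamma}
 \gamma_e(w)=\max_{0\ne z\in\Lin}\frac{|z_e|}{\|z\|_w},\qquad
 w_e\gamma_e(w)^2\le1,\qquad \sum_ew_e\gamma_e(w)^2=d .
\end{equation}
In particular, $\gamma_e$ is nonincreasing in every weight. For a vector
$\varrho$ we write $\omega(\varrho)=(\omega_e(\varrho_e))_e$. The
algorithm maintains estimates of $\sigma$ of the following quality.

\begin{definition}\label{def:accurate}
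Radii $\varrho\in\R^m_{>0}$ are \emph{$k$-accurate} if
\begin{enumerate}
\item[(a)] $\gamma_e(\omega(\varrho))\le\varrho_e$ for all $e$,
\item[(b)] $\sum_{e:\,\varrho_e<c_0\sigma_e}s_e\sigma_e^p\le C_1k$,
\item[(c)] $\sum_{e:\,\varrho_e>C_0\sigma_e}s_e\varrho_e^p\le C_1\ell k$,
\item[(d)] $|\log\varrho_e|\le C_1\ell$ for all $e$.
\end{enumerate}
The constants $c_0,C_0,C_1$ depend only on $p$ and are fixed in
Appendix~\ref{app:radii}.
\end{definition}

Given thresholds $\rho\in\R^m_{>0}$, define $H_e$ by $H_e(0)=H_e'(0)=0$
and $H_e''(t)=p(p-1)s_e\min(|t|,\rho_e)^{p-2}$. We split $\obj=Q+R$ into
the separable functions with terms
\begin{equation}\label{eq:split}
 Q_e(t)=g_et+r_et^2+H_e(t),\qquad R_e(t)=s_e|t|^p-H_e(t).
\end{equation}
Both are convex and $C^2$, and $R_e$ vanishes on $[-\rho_e,\rho_e]$. For
$c\in\X$ and a convex function $D$ on $\X$, put
\[
 q_c(y)\propto\exp\big(-Q(y)-\tfrac12\|y-c\|_w^2\big),\qquad
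 \prox_D(c)=\argmin_{y\in\X}\ \tfrac12\|y-c\|_w^2+D(y).
\]

\begin{algorithm}[h]
\caption{Sampler for $\ell_2^2+\ell_p^p$ Objectives}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{Sample}{}
\For{$t=0,\dots,T-1$}
 \State $\varrho^{(t)}\gets\textsc{Radii}(\text{independent outputs of }
        \textsc{Run}(t))$
\EndFor
\State \Return $\textsc{Run}(T)$
\EndProcedure
\Procedure{Run}{$t$}\Comment{fresh randomness in every call}
\State draw $y\sim y^\circ+\N_{\one}$
\For{$j=0,\dots,t-1$}
 \State $y\gets\textsc{Step}(y,\varrho^{(j)})$
\EndFor
\State \Return $y$
\EndProcedure
\Procedure{Step}{$y,\varrho$}
\State $\rho\gets A\varrho$, \ $w\gets2p^2A^{p-2}\omega(\varrho)$, and
       define $Q,R$ by \eqref{eq:split}
\State draw $z\sim y+\N_w$, and set $\theta_0\gets0$
\For{$i=0,\dots,n_0-1$}
 \State draw $x_i\sim q_{z-\theta_i}$
 \State $y_{i+1}\gets\prox_R(x_i+\theta_i)$
 \State $\theta_{i+1}\gets\theta_i+x_i-y_{i+1}$
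\EndFor
\State \Return $y_{n_0}$
\EndProcedure
\end{algorithmic}
\end{algorithm}

We first analyze the \emph{ideal} form of Algorithm~\ref{alg:main}, in
which $q_c$ is sampled exactly and $\prox_R$ is computed exactly. By
Lemma~\ref{lem:crude}, the initial law $y^\circ+\N_\one$ has relative
entropy at most $k_0=(2mU)^{O(1)}$ with respect to $\mu$. The next two
statements are proved in Appendices \ref{app:radii} and \ref{app:step}.
In both, $\eps^2\le k\le k_0$, and $\nu$ is a law with finite moments of
all orders and $\KL{\nu}{\mu}\le k$.

\begin{lemma}\label{lem:radii}
Given $O(\ell+\log(1/\delta))$ independent samples from $\nu$, the
procedure \textsc{Radii} returns $k$-accurate radii with probability at
least $1-\delta$. It makes $O(\ell(\ell+\log(1/\delta)))$ least squares
calls.
\end{lemma}

\begin{theorem}\label{thm:step}
There are parameters $A,\Gamma=\ell^{O(1)}$ and $n_0=O(\ell)$ with the
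following property. If $\varrho$ is $k$-accurate and $y\sim\nu$, then the
law $\nu'$ of $\textsc{Step}(y,\varrho)$ has finite moments of all orders
and
\[
 \KL{\nu'}{\mu}\le\Big(1-\frac1{4\Gamma}\Big)k .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k_t=(1-\frac1{4\Gamma})^tk_0$, and let $T=O(\Gamma\ell)$ be the
first index with $k_T<\eps^2$. Condition on
$\varrho^{(0)},\dots,\varrho^{(t-1)}$, and let $\nu_t$ be the law of
$\textsc{Run}(t)$. If $\KL{\nu_t}{\mu}\le k_t$, then $\varrho^{(t)}$ is
$k_t$-accurate except with probability $\eps/(10T)$, by
Lemma~\ref{lem:radii}. Later runs use fresh randomness, so
Theorem~\ref{thm:step} then gives $\KL{\nu_{t+1}}{\mu}\le k_{t+1}$. By
induction and Pinsker's inequality, the ideal output is within total
variation distance $\eps/\sqrt2+\eps/10$ of $\mu$. The algorithm executes
\textsc{Step} $O(T^2\ell)$ times.

It remains to implement the two ideal operations. The choice of $w$ gives
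\begin{equation}\label{eq:Qsmooth}
 0\le H_e''\le Q_e''\le p^2\omega_e(\rho_e)\le w_e/2 .
\end{equation}
So Theorem~\ref{thm:mixture} samples from $q_c$, with weights $3w/2$ and
$\kappa=3/2$. Next, $R=P-H$, and hence $\prox_R(c)$ is the fixed point of
\[
 y\mapsto\prox_P\big(c+\nabla H(y)\big),
\]
where the gradient is taken on $\X$ in the inner product of
$\|\cdot\|_w$. One evaluation of this map is one optimization call.
Proximal maps are $1$-Lipschitz, so by \eqref{eq:Qsmooth} the map is a
$\frac12$-contraction. Appendix~\ref{app:inexact} shows that
$\ell^{O(1)}$ iterations of each subroutine suffice. After a tiny
Gaussian is added to the output, the extra error is at most $\eps/10$.
\end{proof}

\subsection{Samplers for $\ell_p$-norm Problems}
By Appendix~\ref{app:inexact}, it is enough that each call returns a
point of $\X$ within distance $\exp(-\ell^{O(1)})$ of the minimizer. In
each call the coefficients are at most $\exp(\ell^{O(1)})$, and the
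quadratic coefficients are at least $\exp(-\ell^{O(1)})$. An additive
error $\exp(-\ell^{O(1)})$ in the objective therefore suffices.

We use the convex flow theorem of Chen et al.\ \cite[Section 10]{CKL22}
in the following case. Suppose each edge cost is linear or a multiple of
$|f_e|^q$, for constants $q>1$, and the data are quasipolynomially
bounded. Then for any constant $C$, a feasible flow with additive error
$\exp(-\log^Cm)$ can be found in $m^{1+o(1)}$ time with high probability.
We reduce the failure probability by keeping the best of $O(\ell)$ runs.

\subsubsection*{$\ell_p$ Flows}
\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Take $\X=\{f:B^\top f=b\}$, and find $y^\circ$ by routing $b$ on a
spanning tree. Then $\ell=\mathrm{polylog}(m)$. To answer an optimization
call, replace each edge by three edges in series, which carry the linear,
quadratic and $p$-th power costs, and apply \cite{CKL22}.
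\end{proof}

\subsubsection*{$\ell_p$ Voltages}
\begin{proof}[Proof of Theorem~\ref{thm:voltage}]
Take $\X=\operatorname{im}B$ and $y=Bv$. If $g'$ routes $b$ on a spanning
tree, then $b^\top v=g'^\top y$, so the objective has the form
\eqref{eq:obj}. The Fenchel dual of an optimization call is a flow
problem with two parallel copies of each edge. Their costs are the
conjugates of $r_et^2$ and $s_e|t|^p$, namely $f^2/(4r_e)$ and a multiple
of $|f|^{p/(p-1)}$. The second copy is omitted if $s_e=0$. We solve the
dual by \cite{CKL22}. Strong convexity determines the optimal flow $f_e$
on each first copy to high accuracy, and the primal optimum is
$y_e=f_e/(2r_e)$. Summing these values along a spanning tree gives
voltages, and hence a point of $\X$ of the required accuracy.
\end{proof}

\subsubsection*{General Matrices}
\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
The main theorem of \cite{AKPS24} minimizes a mixed objective under
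linear constraints to additive error $\delta$ with
$O(m^{\frac{p-2}{3p-2}}\log(\Delta/\delta))$ linear system solves, where
$\Delta$ is the initial error. We use it for each call, starting from
$y^\circ$.
\end{proof}

\section{Construction of Gaussian Mixtures for Smooth Potentials}
\label{sec:mixture}

We now prove Theorem~\ref{thm:mixture}. The standard facts that we use
are collected in Appendix~\ref{app:prelim}. A \emph{channel} $\K$ assigns
to each $y\in\X$ the law $\K_y$ of an observation. We write $\nu\K$ for
the law of the observation when $y\sim\nu$. The following lemma combines
the shifted composition rule of Altschuler and Chewi \cite{AC23} with
displacement convexity.

\begin{lemma}\label{lem:channel}
Let $\pi$ be log-concave. Suppose that
$\KL{\K_y}{\K_{y'}}\le\frac J2\|y-y'\|_w^2$ for all $y,y'$, and let $W$
be the $2$-Wasserstein distance between $\nu$ and $\pi$ in $\|\cdot\|_w$.
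Then for all $t\in[0,1]$,
\[
 \KL{\nu\K}{\pi\K}\le(1-t)\KL{\nu}{\pi}+\tfrac12Jt^2W^2 .
\]
\end{lemma}

\begin{proof}
Couple $X\sim\nu$ and $Y\sim\pi$ optimally. Let $X_t=(1-t)X+tY$, and draw
$O\sim\K_X$. Compare $(X_t,O)$ with a pair formed by a sample of $\pi$
and its observation. Data processing, the chain rule and convexity of
relative entropy give
\[
 \KL{\nu\K}{\pi\K}\le\KL{\law(X_t)}{\pi}+\E\,\KL{\K_X}{\K_{X_t}} .
\]
Apply Fact~\ref{fact:displacement} to the first term and the hypothesis
to the second.
\end{proof}

Let $\varphi_\tau$ be the density of $N(0,\tau)$. In the next lemma, the
normalizing factor of a Poisson process cancels the potential. Poisson
minibatching \cite{ZD19} uses a cancellation of the same kind.

\begin{lemma}\label{lem:mixture}
Let $f\in C^2(\R)$ satisfy $0\le f''\le1$. Let $\tau_0\in(0,1)$,
$\tilde f=f*\varphi_{\tau_0}$ and $J=3+\frac12\log(1/\tau_0)$. There is a
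channel $\K$ on $\R$ with the following properties.
\begin{enumerate}
\item As a function of $y$, the likelihood of an observation $o$ is
proportional to $\exp(\tilde f(y)-u_o(y))$, where $u_o$ is an explicit
quadratic with $u_o''\ge2$.
\item $\KL{\K_y}{\K_{y'}}\le\frac J2(y-y')^2$ for all $y,y'$.
\item $\K_y$ can be sampled with $O(1)$ expected operations and
evaluations of $f,f',f''$.
\end{enumerate}
The channel does not change if a linear function is added to $f$.
\end{lemma}

\begin{proof}
Given $y$, draw $a\sim N(y,1)$ and put
$\psi_a(t)=f(a)+f'(a)(t-a)+\frac12(t-a)^2$. Then $\psi_a\ge f$. On
$\R\times[\tau_0,1]$ define the nonnegative measure
\[
 \Lambda_a(dx,d\tau)=\tfrac12f''(x)\,dx\,d\tau
   +(\psi_a-f)(x)\,dx\,\delta_1(d\tau).
\]
Draw a Poisson process $\{(x_j,\tau_j)\}$ with intensity
$\varphi_\tau(y-x)\Lambda_a(dx,d\tau)$. The observation $o$ consists of
$a$ and these points. Adding a linear function to $f$ changes neither
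$f''$ nor $\psi_a-f$.

The heat equation gives
$\partial_\tau(f*\varphi_\tau)=\frac12f''*\varphi_\tau$. The total
intensity is therefore
\[
 \big(f*\varphi_1-\tilde f\big)(y)
 +\big(\psi_a+\tfrac12-f*\varphi_1\big)(y)
 =\psi_a(y)+\tfrac12-\tilde f(y).
\]
With respect to the measure $da\sum_n\Lambda_a^{\otimes n}/n!$, which
does not depend on $y$, the observation has density
\[
 \varphi_1(y-a)\,e^{\tilde f(y)-\psi_a(y)-1/2}
 \prod_j\varphi_{\tau_j}(y-x_j).
\]
This proves (1), with
$u_o(t)=\psi_a(t)+\frac12(t-a)^2+\sum_j(t-x_j)^2/(2\tau_j)$.

For (2), note that $(\psi_a-f)(x)\le\frac12(x-a)^2$. Thus the second part
of the intensity yields at most one point in expectation, and
\[
 \E_{o\sim\K_y}u_o''=2+\E\sum_j\frac1{\tau_j}
 \le2+\frac12\int_{\tau_0}^1\frac{d\tau}\tau+1=J .
\]
Fix $y$. By (1), the function $h(y')=\KL{\K_y}{\K_{y'}}$ equals
$\E u_o(y')-\tilde f(y')$ plus a constant. Since $\tilde f$ is convex,
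$h''\le J$. Also $h\ge0$ and $h(y)=0$, so $h'(y)=0$. This gives (2).

For (3), the first part of the intensity is at most
$\frac12\varphi_\tau(y-x)$, which has mass at most $\frac12$. The second
part is at most $((x-y)^2+(y-a)^2)\varphi_1(y-x)$, which has expected
mass $2$. After normalization and translation, these are mixtures of
Gaussian laws and a symmetrized $\chi_3$ law. We sample Poisson processes
with these larger intensities and thin them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixture}]
Rescale the coordinates so that $w=\one$. Let $\tau_0=\delta/m$, let
$\tilde F=\sum_e\tilde f_e$, and let $\tilde\pi\propto e^{-\tilde F}$ on
$\X$. Since $0\le\tilde f_e-f_e\le\tau_0/2$, the measure $\tilde\pi$ is
within total variation distance $\delta/2$ of the target. Also
$1/\kappa\le\tilde f_e''\le1$.

One iteration applies Lemma~\ref{lem:mixture} independently to all
coordinates of the current point. It then draws the next point from the
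posterior of $\tilde\pi$ given the observations. This posterior is the
Gaussian proportional to $\exp(-\sum_eu_{o_e}(y_e))$ on $\X$, so one
least squares call samples it.

Talagrand's inequality gives $W^2\le2\kappa\KL{\nu}{\tilde\pi}$ for every
$\nu$. Apply Lemma~\ref{lem:channel} with $t=1/(2J\kappa)$, followed by
data processing. Each iteration multiplies the relative entropy by at
most $1-1/(4J\kappa)$.

We start from $y\sim c+\N_\one$. The map
$y\mapsto\nabla\tilde F(y)-(y-c)$ is $1$-Lipschitz, and
$\|\nabla\tilde F(c)\|\le G+\sqrt{m\tau_0}\le G+1$. By the log-Sobolev
inequality, the initial relative entropy is at most
\[
 \tfrac\kappa2\,\E\|\nabla\tilde F(y)-(y-c)\|^2\le\kappa((G+1)^2+m).
\]
Pinsker's inequality completes the proof.
\end{proof}

\section{Extensions of Our Results and Open Problems}

\subsubsection*{The converse reduction}
Let $Y$ have density proportional to $e^{-\lambda\obj}$, and let
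$y^\star$ minimize $\obj$. Convexity and integration by parts give
\[
 \E\,\obj(Y)-\obj(y^\star)\le\E\ip{\nabla\obj(Y)}{Y-y^\star}=d/\lambda .
\]
With Theorem~\ref{thm:main}, this shows that high-accuracy sampling and
high-accuracy optimization of \eqref{eq:obj} on a given subspace are
equivalent up to polylogarithmic factors.

\subsubsection*{Sections of $\ell_p$ balls}
Let $Y$ have density proportional to $e^{-P}$ on $\Lin$, and let $u$ be
independent and uniform on $[0,1]$. By polar integration,
$u^{1/d}Y/P(Y)^{1/p}$ is uniform on $\{y\in\Lin:P(y)\le1\}$. Our running
times therefore apply to uniform sampling from these convex bodies. For
example, we can draw a uniform circulation of weighted $\ell_p$-norm at
most one in $m^{1+o(1)}$ time.

\subsubsection*{Open Questions}\mbox{}

\head{The dependence on $p$.}
The exponents of our logarithmic factors grow with $p$. We do not know
whether $\mathrm{poly}(p,\ell)$ calls suffice.

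\head{Exponents $p<2$ and hard constraints.}
Our correction step uses that the cost grows at least quadratically, and
our transport inequality uses that it grows at most polynomially. So we
do not treat $p<2$ or $p=\infty$. In particular, our methods leave open
whether uniform sampling from a polytope reduces to polylogarithmically
many linear programs.

\appendix

\section{A Transport Inequality for $\ell_2^2+\ell_p^p$ Densities}

This appendix proves Theorem~\ref{thm:structure}. Coordinates that are
constant on $\X$ play no role in it, and we ignore them.

\subsection{Preliminaries}\label{app:prelim}

\begin{fact}[\cite{LV07,Lat99}]\label{fact:oned}
If $Z$ is a real log-concave random variable with $\E Z^2=\sigma^2$, then
$\Pr(|Z|>t\sigma)\le e^{1-t}$ and $\Pr(|Z|<t\sigma)=O(t)$ for all $t>0$.
\end{fact}

Affine images of log-concave measures are log-concave, so this applies to
$y_e$ and to $y_e-\E y_e$ under $\mu$.

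\begin{fact}[see \cite{BGL14}]\label{fact:convex}
Let $\pi\propto e^{-F}$ on a Euclidean space, where $F$ is convex and
$C^2$, with derivatives of polynomial growth. Then
$\Cov(\pi)\succeq(\E_\pi\nabla^2F)^{-1}$ (Cram\'er--Rao). If
$\nabla^2F\succeq I/\kappa$, then also
\begin{itemize}
\item $\Cov(\pi)\preceq\kappa I$ (Brascamp--Lieb),
\item $\KL{\nu}{\pi}\le\frac\kappa2\E_\nu\|\nabla\log\frac{d\nu}{d\pi}\|^2$
(log-Sobolev),
\item $W_2^2(\nu,\pi)\le2\kappa\KL{\nu}{\pi}$ (Talagrand),
\item $\pi(|h-\E h|>t)\le2e^{-t^2/(2\kappa)}$ for every $1$-Lipschitz $h$.
\end{itemize}
\end{fact}

\begin{fact}[\cite{McC97}]\label{fact:displacement}
If $\pi$ is log-concave, then $\KL{\cdot}{\pi}$ is convex along
$2$-Wasserstein geodesics.
\end{fact}

\begin{lemma}\label{lem:crude}
For a $U$-bounded instance, $\KL{y^\circ+\N_\one}{\mu}\le(2mU)^{O(1)}$.
Moreover, every law $\nu$ satisfies
$\E_\nu\|y\|_2^2\le(2mU)^{O(1)}(1+\KL{\nu}{\mu})$. In particular,
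$\sigma_e\le e^{O(\ell)}$.
\end{lemma}

\begin{proof}
We have $r_et^2+s_e|t|^p\ge(t^2-1)/U$. Hence, for some $M=(2mU)^{O(1)}$,
\[
 \|y\|_2^2/(2U)-M\le\obj(y)\le M(1+\|y\|_2^p).
\]
It follows that $|\log\int_\X e^{-\obj}|$ and
$\log\E_\mu e^{\|y\|_2^2/(4U)}$ are at most $(2mU)^{O(1)}$. The first
claim follows from the definition of relative entropy. The second follows
from $\E_\nu h\le\KL{\nu}{\mu}+\log\E_\mu e^h$.
\end{proof}

\subsection{The Covariance Bound}
We use the $L^2$ method of \cite{CFM04,BK20}. The additional observation
is that each coordinate lies in its flat region with small probability.

Choose affine coordinates $x\in\R^d$ on $\X$ in which $\mu$ has mean zero
and identity covariance. Write $y_e=\ip{a_e}{x}+\E y_e$ and
$\bar H=\sum_e\bar w_ea_ea_e^\top$. The covariance of $\N_{\bar w}$ is
$\bar H^{-1}$. Fact~\ref{fact:oned} gives
$\E\phi_e''(y_e)\lesssim\bar w_e$, so the Cram\'er--Rao bound gives
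$I\preceq O(1)\bar H$. It remains to bound the largest eigenvalue
$\lambda$ of $\bar H$. Let $u$ be a corresponding unit eigenvector.

By Klartag's theorem \cite{Kla23}, an isotropic log-concave measure on
$\R^d$ satisfies $\Var h\le C_P\E|\nabla h|^2$ with $C_P=O(\log(2d))$.
Let $\mathsf L=\Delta-\nabla\obj\cdot\nabla$. Take $h\in C_c^\infty$ and
put $v=\nabla h$. Integration by parts, the Poincar\'e inequality and
Bochner's formula give, respectively,
\begin{equation}\label{eq:bochner}
 \E v=-\E[x\,\mathsf Lh],\qquad
 \E|v|^2\le C_P\,\E(\mathsf Lh)^2,\qquad
 \E\,v^\top\nabla^2\obj\,v\le\E(\mathsf Lh)^2 .
\end{equation}

Fix $t\in(0,1]$. The event $|y_e|<t\sigma_e$ has probability $O(t)$.
Outside it, $\phi_e''(y_e)\ge t^{p-2}\bar w_e$. Splitting
$\E\ip{a_e}{v}$ accordingly and using Cauchy--Schwarz on each part, we
get
\[
 \bar w_e\big(\E\ip{a_e}{v}\big)^2
 \le O(t)\,\bar w_e\E\ip{a_e}{v}^2
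   +2t^{2-p}\,\E\big[\phi_e''(y_e)\ip{a_e}{v}^2\big].
\]
Sum over $e$ and use \eqref{eq:bochner}:
\[
 (\E v)^\top\bar H(\E v)
 \le\big(O(t)\lambda C_P+2t^{2-p}\big)\E(\mathsf Lh)^2 .
\]
The functions $\mathsf Lh$ with $h\in C_c^\infty$ are dense among the
mean-zero functions in $L^2(\mu)$ \cite{CFM04,BK20}. Let
$-\mathsf Lh\to\ip ux$. Then $\E v\to u$ and $\E(\mathsf Lh)^2\to1$, so
$\lambda\le O(t)C_P\lambda+2t^{2-p}$. Taking $t$ to be a small multiple
of $1/C_P$ gives $\lambda\lesssim C_P^{p-2}$. \qed

\medskip
Write $\bar\gamma_e=\gamma_e(\bar w)$. We have shown in particular that
\begin{equation}\label{eq:var}
 \bar\gamma_e^2\lesssim\Var_\mu(y_e)\le\ell^{O(1)}\bar\gamma_e^2,
 \qquad\text{and so}\qquad \bar\gamma_e\lesssim\sigma_e .
\end{equation}

\subsection{The Coupling}
We keep the Jacobian remainder in the transport proof of Talagrand's
inequality, as in \cite{BK08,CE17}. It will pay for the displacement in
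the regions where $\phi_e$ is flat. In this subsection, $\X$ carries the
inner product of $\|\cdot\|_{\bar w}$, and expectations are over
$y\sim\mu$.

We may assume that $d\nu/d\mu$ is smooth, positive, and constant outside
a compact set. Indeed, every law of finite relative entropy is a weak
limit of such laws with converging relative entropies. Both bounds pass
to a weak limit of the couplings, by lower semicontinuity.

Under this assumption, the Brenier map $S$ from $\mu$ to $\nu$ is a $C^1$
diffeomorphism \cite{CF19}, and $\nabla S$ is symmetric positive
definite. Put $\Delta=S(y)-y$ and $\psi(a)=a-\log(1+a)$, and let
\begin{equation}\label{eq:bregman}
 D_e=\phi_e(y_e+\Delta_e)-\phi_e(y_e)-\phi_e'(y_e)\Delta_e
 \ \gtrsim\ \omega_e(|y_e|+|\Delta_e|)\,\Delta_e^2 .
\end{equation}
This inequality follows from Taylor's formula, and is the one behind
iterative refinement \cite{AKPS19}. The change of variables formula gives
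$\KL{\nu}{\mu}=\E[\obj(S(y))-\obj(y)-\log\det\nabla S]$. Integration by
parts gives $\E\ip{\nabla\obj}{\Delta}=\E\tr(\nabla S-I)$. It is
justified by a cutoff and monotone convergence, since $\tr\nabla S\ge0$
and $\Delta$ has finite moments. Therefore
\begin{equation}\label{eq:KLidentity}
 \KL{\nu}{\mu}=\E\sum_eD_e+\E\tr\psi(\nabla S-I).
\end{equation}
Both terms are nonnegative, so \eqref{eq:bregman} gives
$\E P(\Delta)\lesssim\KL{\nu}{\mu}$.

We turn to $\E\|\Delta\|_{\bar w}^2$. Let $u_e\in\Lin$ be the unit vector
with $z_e=\bar\gamma_e\ip{u_e}{z}$ for all $z\in\Lin$. With
$\tau_e=\bar w_e\bar\gamma_e^2$, we have $\sum_e\tau_eu_e\otimes u_e=I$.
Put $f_e=\ip{u_e}{\Delta}$, so that $\bar w_e\Delta_e^2=\tau_ef_e^2$. Its
derivative along $u_e$ is $f_e'=\ip{u_e}{(\nabla S-I)u_e}$. Since $\psi$
is convex, Jensen's inequality in an eigenbasis of $\nabla S$ gives
\begin{equation}\label{eq:jensen}
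 \sum_e\tau_e\psi(f_e')\le\tr\psi(\nabla S-I).
\end{equation}

Let $L=C\ell$ for a large constant $C$. Let $\mathcal T$ be the set on
which every coordinate is within $L$ standard deviations of its mean.
Then $\mu(\mathcal T^c)\le me^{1-L}$. By \eqref{eq:var}, there is
$1\le M\le\ell^{O(1)}$ such that
\begin{equation}\label{eq:typical}
 \sigma_e\le|y_e|+M\bar\gamma_e\qquad
 \text{for all $e$ and all $y\in\mathcal T$.}
\end{equation}
Within distance one of $\mathcal T$ we have $|y_e|\lesssim L\sigma_e$ for
all $e$. Hence $\nabla^2\obj\preceq h^{-2}I$ there, for some
$h\in(0,1]$ with $1/h\le\ell^{O(1)}$.

Fix $e$, and let $G_e=\{y:|y_e|+|\Delta_e|\ge h\sigma_e/(4M)\}$. We bound
$\tau_e\E f_e^2$ on three sets.

\emph{On $G_e$.} By \eqref{eq:bregman},
\begin{equation}\label{eq:good}
 \tau_e\E[f_e^2;G_e]\le\ell^{O(1)}\E D_e .
\end{equation}

\emph{On $G_e^c\setminus\mathcal T$.} Here
$\tau_ef_e^2\le\bar w_e\sigma_e^2\le e^{O(\ell)}$. For large $C$, these
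sets contribute at most $\eps^2$ in total.

\emph{On $G_e^c\cap\mathcal T$.} For $y$ in this set,
$|y_e|\le\sigma_e/2$. So \eqref{eq:typical} gives
$\sigma_e\le2M\bar\gamma_e$, and hence
$|y_e|+|\Delta_e|<h\bar\gamma_e/2$. Thus $|f_e(y)|\le1$. Moreover, both
points $y\pm hu_e$ lie in $G_e$, because their $e$-th coordinates have
absolute value at least $h\bar\gamma_e/2$.

Choose the sign for which $\pm\ip{\nabla\obj(y)}{u_e}\le0$, and put
$y^t=y\pm tu_e$. For $0\le t\le h$, the Hessian bound gives
$\obj(y^t)\le\obj(y)+\frac12$. Also
\[
 f_e(y)^2
 \le2f_e(y^h)^2+2\min\Big(1,\int_0^h|f_e'(y^t)|\,dt\Big)^2
 \lesssim f_e(y^h)^2+\int_0^h\psi(f_e'(y^t))\,dt .
\]
For the last step, split the integral according to whether $|f_e'|\le1$,
and use $\psi(a)\gtrsim\min(a^2,|a|)$. Now integrate over $y$, separately
for the two signs. The map $y\mapsto y^t$ is a translation, and the
density of $\mu$ at $y$ is at most $e^{1/2}$ times its density at $y^t$.
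Hence
\[
 \E[f_e^2;G_e^c\cap\mathcal T]\lesssim\E[f_e^2;G_e]+\E\psi(f_e').
\]

Multiply by $\tau_e$ and sum over $e$. By \eqref{eq:KLidentity},
\eqref{eq:jensen} and \eqref{eq:good}, the three sets together give
$\E\|\Delta\|_{\bar w}^2\le\ell^{O(1)}\KL{\nu}{\mu}+\eps^2$. \qed

\section{Construction of Accurate Radii}\label{app:radii}

We describe \textsc{Radii} and prove Lemma~\ref{lem:radii}. Condition (a)
of Definition~\ref{def:accurate} is a one-sided version of the equation
that defines Lewis weights \cite{CP15}.

Given samples $X^1,\dots,X^N$, where $N=O(\ell+\log(1/\delta))$, start
from
\[
 \varrho_e=\operatorname{median}_j|X_e^j|+\eps/(mU),
\]
with every coordinate \emph{active}. Then proceed in rounds. In each
round, draw $N$ samples of $\N_{\omega(\varrho)}$, and let
$\tilde\gamma_e$ be the root mean square of their $e$-th coordinates.
Deactivate each $e$ with $\tilde\gamma_e\le\frac34\varrho_e$, and double
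$\varrho_e$ for each $e$ that is still active. Stop when no coordinate is
active.

\begin{proof}[Proof of Lemma~\ref{lem:radii}]
\emph{The initial radii.} By Fact~\ref{fact:oned} and Chebyshev's
inequality, we can fix $c_0\in(0,1)$ so that under $\mu$, $|y_e|$ lies in
$I_e=[2c_0\sigma_e,5\sigma_e]$ with probability at least $0.95$. Couple
each $X^j$ independently with $Y^j\sim\mu$ as in
Theorem~\ref{thm:structure}. Markov's inequality, Lemma~\ref{lem:crude}
and Chernoff bounds show that, with probability at least $1-\delta/2$,
the following hold.
\begin{itemize}
\item At least $0.9N$ indices $j$ have $P(X^j-Y^j)\lesssim k$. We call
these indices close.
\item For each $e$, at least $0.9N$ indices have $|Y^j_e|\in I_e$.
\item At least $0.9N$ indices have $\|X^j\|_2\le e^{O(\ell)}$.
\end{itemize}
For each $e$, the distance from the median to $I_e$ is then at most
$|X_e^j-Y_e^j|$ for at least $0.3N$ close indices $j$. Average over the
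close indices and sum over $e$. Since
$\sum_es_e(\eps/(mU))^p\le\eps^2\le k$, we obtain
\begin{equation}\label{eq:median}
 \sum_es_e\dist(\varrho_e,I_e)^p\lesssim k .
\end{equation}
So the initial radii satisfy (b), (c) and (d), for any $C_0\ge10$.

\emph{Termination.} With probability at least $1-\delta/2$, all estimates
in the first $O(\ell)$ rounds are correct within a factor $1.1$. Then a
deactivated coordinate has $\gamma_e(\omega(\varrho))\le\varrho_e$. This
remains true later, because the weights only grow. A coordinate that is
about to be doubled has
\begin{equation}\label{eq:doubled}
 \varrho_e\le2\gamma_e(\omega(\varrho))
 \le2\omega_e(\eps/(mU))^{-1/2}\le e^{O(\ell)} .
\end{equation}
So there are $O(\ell)$ rounds, and (a) and (d) hold at the end. Condition
(b) is preserved when radii increase.

\emph{Condition (c).} Consider one round. Let $w=\omega(\varrho)$ and
$\mathcal B=\{e:\varrho_e<c_0\sigma_e\}$, and put
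$w'_e=w_e+s_e\sigma_e^{p-2}\one[e\in\mathcal B]$. Then
$w'\ge c_0^{p-2}\bar w$, so $\gamma_e(w')\lesssim\sigma_e$ by
\eqref{eq:var}. Fix $C_0\ge10$ so that $\gamma_e(w')\le C_0\sigma_e/8$.

Let $\mathcal S$ be the set of coordinates that have
$\varrho_e>C_0\sigma_e/2$ and are about to be doubled. For
$e\in\mathcal S$, \eqref{eq:doubled} gives
$\gamma_e(w)\ge\varrho_e/2\ge2\gamma_e(w')$. Hence
\[
 s_e\varrho_e^p\le4w_e\gamma_e(w)^2
 \le6w_e\big(\gamma_e(w)^2-\gamma_e(w')^2\big).
\]
The right side is nonnegative for every $e$. By \eqref{eq:gamma} and (b),
\[
 \sum_{e\in\mathcal S}s_e\varrho_e^p
 \le6\Big(d-\sum_ew_e\gamma_e(w')^2\Big)
 =6\sum_e(w_e'-w_e)\gamma_e(w')^2
 \lesssim\sum_{e\in\mathcal B}s_e\sigma_e^p\lesssim k .
\]
A final radius above $C_0\sigma_e$ is either an initial radius, or twice
a radius counted in $\mathcal S$ in some round. Summing over the
$O(\ell)$ rounds proves (c). We take $C_1$ large enough for all of these
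bounds.
\end{proof}

\section{Analysis of the Corrected Proximal Step}\label{app:step}

We prove Theorem~\ref{thm:step}. Norms, gradients and traces are now
taken on $\X$ in the inner product of $\|\cdot\|_w$. The first lemma
bounds the error of handling part of a potential by its proximal map.

\begin{lemma}\label{lem:prox}
Let $q\propto e^{-F}$ with $I\preceq\nabla^2F\preceq2I$. Let $D\ge0$ be
convex and $C^2$, and let $\pi\propto qe^{-D}$. If $x\sim q$ and
$y=\prox_D(x)$, then
\[
 \KL{\law(y)}{\pi}\le\E\big[\|y-x\|^2+D(y)+\tr\nabla^2D(y)\big].
\]
\end{lemma}

\begin{proof}
The map $\prox_D$ is a $C^1$ diffeomorphism with inverse
$\mathrm{id}+\nabla D$. So $y$ has density $q(x)\det(I+\nabla^2D(y))$.
Since $D\ge0$, we have $\pi(y)\ge q(y)e^{-D(y)}$. Therefore
\[
 \KL{\law(y)}{\pi}\le\E\big[F(y)-F(x)+D(y)+\log\det(I+\nabla^2D(y))\big].
\]
The last term is at most $\tr\nabla^2D(y)$. Smoothness gives
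$F(y)-F(x)\le\ip{\nabla F(x)}{y-x}+\|y-x\|^2$. Finally, integration by
parts gives $\E\ip{\nabla F(x)}{y-x}=\E\tr(\nabla\prox_D(x)-I)$. This is
at most zero, since $\nabla\prox_D=(I+\nabla^2D)^{-1}\preceq I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
We take $A=\ell^C$, with the constant $C$ chosen last. The implied
constants below do not depend on $A$, except in the bounds on $\xi_0$ and
$n_0$ at the end. Put $\beta=A^{(1-p)/2}\le\frac12$ and
$\gamma_e=\gamma_e(w)$. Condition (a) gives
\begin{equation}\label{eq:small}
 \gamma_e\le A^{-(p-2)/2}\varrho_e=\beta\rho_e/\sqrt A .
\end{equation}

\head{Progress from adding noise.}
Couple $X\sim\nu$ and $Y\sim\mu$ as in Theorem~\ref{thm:structure}, and
let $\Delta=X-Y$. Since
$\varrho_e^{p-2}\Delta_e^2\le\varrho_e^p+|\Delta_e|^p$, we have
\[
 \omega_e(\varrho_e)\Delta_e^2\lesssim\bar w_e\Delta_e^2
 +s_e\varrho_e^p\,\one[\varrho_e>C_0\sigma_e]+s_e|\Delta_e|^p .
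\]
By (c), $\E\|\Delta\|_w^2\le\Gamma k$, where $\Gamma=A^{p-2}\ell^{C_2}$
and $C_2$ does not depend on $A$. Adding noise $\N_w$ is a channel with
$J=1$. Lemma~\ref{lem:channel} with $t=1/\Gamma$ gives
$\KL{\nu*\N_w}{\mu*\N_w}\le(1-\frac1{2\Gamma})k$.

For $i\ge1$, let $E_i=\E_z\KL{\law(y_i\mid z)}{\pi_z}$. Since $\pi_z$ is
the posterior of $\mu$ given $z$, the chain rule yields
\begin{equation}\label{eq:chain}
 \KL{\law(y_i)}{\mu}\le\Big(1-\frac1{2\Gamma}\Big)k+E_i .
\end{equation}
We will show that $E_{n_0}\lesssim\beta^2k=A^{1-p}k$. For large $C$ this
is at most $k/(4\Gamma)$, which proves the theorem.

\head{The cost of large coordinates.}
Define $\Phi(y)=\sum_es_e|y_e|^p\,\one[|y_e|\ge\rho_e/2]$. For any
$X,Y\in\R^m$,
\[
 \Phi(X)\le2^pP(X-Y)+2^p\sum_es_e|Y_e|^p\,\one[|Y_e|\ge\rho_e/4],
\]
because one of $|X_e-Y_e|$ and $|Y_e|$ is at least $|X_e|/2$. Let
$Y\sim\mu$, and apply Fact~\ref{fact:oned} to the last sum. Coordinates
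with $\varrho_e<c_0\sigma_e$ contribute $O(k)$ in expectation, by (b).
Each other coordinate contributes $O(s_e\sigma_e^pe^{-c_0A/8})$, and
these terms sum to at most $\eps^2$. Write $\Phi_i=\E\Phi(y_i)$.
Theorem~\ref{thm:structure} and \eqref{eq:chain} now give
\begin{equation}\label{eq:rec1}
 \Phi_i\lesssim k+E_i\qquad(i\ge1).
\end{equation}

\head{The error of one correction.}
Optimality of the proximal step gives $\theta_i=\nabla R(y_i)$ for
$i\ge1$. Define
\[
 D_0=R,\qquad D_i(y)=R(y)-R(y_i)-\ip{\theta_i}{y-y_i}\quad(i\ge1).
\]
For every $i\ge0$, the function $D_i$ is convex and nonnegative,
$\pi_z\propto q_{z-\theta_i}e^{-D_i}$, and $y_{i+1}=\prox_{D_i}(x_i)$.
Put
\[
 \Xi_i=\min_{y\in\X}\ \tfrac12\|y-x_i\|^2+D_i(y),\qquad\xi_i=\E\,\Xi_i .
\]
By \eqref{eq:small},
$\tr\nabla^2R(y)=\sum_eR_e''(y_e)\gamma_e^2\le p^2\beta^2\Phi(y)$. Apply
Lemma~\ref{lem:prox} conditionally on everything drawn before $x_i$, and
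use convexity of relative entropy. This gives
\begin{equation}\label{eq:rec2}
 E_{i+1}\le2\xi_i+p^2\beta^2\Phi_{i+1}\qquad(i\ge0).
\end{equation}

\head{Successive corrections shrink.}
Write the mean of $q_c$ as $c+n(c)$. The derivative of this mean in $c$
is $\Cov(q_c)$, which lies between $\frac23I$ and $I$ by
\eqref{eq:Qsmooth} and Fact~\ref{fact:convex}. So $n$ is
$\frac13$-Lipschitz. Let $\zeta_i$ be $x_i$ minus its conditional mean.
Then
\[
 x_i=z-\theta_i+n(z-\theta_i)+\zeta_i,\qquad
 y_i=z-\theta_i+n(z-\theta_{i-1})+\zeta_{i-1},
\]
where the second identity, for $i\ge1$, uses
$y_i+\theta_i=x_{i-1}+\theta_{i-1}$. The vectors $\zeta_i$ have Gaussian
tails, and the iterates are Lipschitz functions of them and of $z$. So
all iterates have finite moments, and each $\Phi_i$ is finite.

Let $i\ge1$ and $\eta=\zeta_i-\zeta_{i-1}$. Use $y_i+\eta$ as a
competitor in the definition of $\Xi_i$. Its distance from $x_i$ is at
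most $\frac13\|\theta_i-\theta_{i-1}\|=\frac13\|x_{i-1}-y_i\|$. Hence
\begin{equation}\label{eq:competitor}
 \Xi_i\le\tfrac19\Xi_{i-1}+D_i(y_i+\eta).
\end{equation}
The function $D_i$ is a sum of Bregman divergences of the $R_e$. Write
$t$ for the $e$-th coordinate of $y_i$. The $e$-th term of
$D_i(y_i+\eta)$ is at most $p^2s_e(|t|+|\eta_e|)^{p-2}\eta_e^2$, and it
vanishes if $|t|+|\eta_e|\le\rho_e$. There are two cases.
\begin{itemize}
\item Suppose $|\eta_e|\le\beta\max(\rho_e,|t|)$. The term vanishes
unless $|t|\ge\rho_e/2$, and then it is $O(\beta^2s_e|t|^p)$. These terms
sum to $O(\beta^2\Phi(y_i))$.
\item Otherwise $|t|<|\eta_e|/\beta$, so the term is
$O(\beta^{2-p}s_e|\eta_e|^p)$. Also $|\eta_e|>\sqrt A\gamma_e$, by
\eqref{eq:small}. Fact~\ref{fact:convex} gives
$\Pr(|\eta_e|>u\gamma_e)\le4e^{-u^2/8}$ for all $u>0$. So the expected
contribution is $O(\beta^{2-p}s_e\gamma_e^pe^{-A/10})$. This is
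$O(e^{-A/10})$, since
$\beta^{2-p}s_e\gamma_e^p\le s_e\rho_e^{p-2}\gamma_e^2\le
w_e\gamma_e^2\le1$.
\end{itemize}
Neither case requires $\eta$ to be independent of $y_i$. For large $C$ we
have $me^{-A/10}\le\beta^2\eps^2$, and \eqref{eq:competitor} becomes
\begin{equation}\label{eq:rec3}
 \xi_i\le\tfrac19\xi_{i-1}+O(\beta^2)(\Phi_i+k)\qquad(i\ge1).
\end{equation}

\head{Solving the recurrences.}
For large $C$ the number $\beta$ is small. Then \eqref{eq:rec1} and
\eqref{eq:rec2} give $\Phi_{i+1}\lesssim k+\xi_i$. Substituting this into
\eqref{eq:rec2} and \eqref{eq:rec3}, we obtain
\[
 E_{i+1}\le3\xi_i+O(\beta^2k),\qquad
 \xi_i\le\tfrac12\xi_{i-1}+O(\beta^2k).
\]
It remains to bound $\xi_0$. We have
$\Xi_0\le\frac12\|x_0-y^\circ\|^2+R(y^\circ)$. Let $F$ be the potential
of $q_z$. Its strong convexity and the identity
$\E[\ip{\nabla F(x_0)}{x_0-y^\circ}\mid z]=d$ give
\begin{equation}\label{eq:moment}
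 \E\big[\|x_0-y^\circ\|^2\mid z\big]
 \le\|y^\circ-z+\nabla Q(y^\circ)\|^2+2d .
\end{equation}
By (d), Lemma~\ref{lem:crude} and $k\le k_0$, it follows that
$\xi_0\le e^{O(\ell)}$. Since $\beta^2k\ge e^{-O(\ell)}$, some
$n_0=O(\ell)$ gives $E_{n_0}\lesssim\beta^2k$.
\end{proof}

\section{Inexact Solvers}\label{app:inexact}

We complete the proof of Theorem~\ref{thm:main}, allowing each
optimization call to return a point of $\X$ within distance $\delta_0$ of
the minimizer. We choose $\varsigma$, then $\delta$, and then $\delta_0$.
Each is sufficiently small in terms of the earlier ones, and each has the
form $\exp(-\ell^{O(1)})$. The algorithm gives up, returning $y^\circ$,
if \textsc{Radii} exceeds its $O(\ell)$ rounds or violates (d). So we may
assume that every weight $w_e$ in \textsc{Step} lies between
$e^{-O(\ell)}$ and $e^{O(\ell)}$.

\head{Magnitudes.}
A run consists of $\ell^{O(1)}$ operations. Each is an addition, an
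application of $\prox_R$, or a draw from $\N_w$ or from some $q_c$. The
map $\prox_R$ is $1$-Lipschitz and moves $y^\circ$ by at most
$\|\nabla R(y^\circ)\|\le e^{O(\ell)}$. The bound \eqref{eq:moment} holds
for every $q_c$. By Markov's inequality, all iterates have norm at most
$\exp(\ell^{O(1)})$, except with probability $\delta$.

On this event, a fixed number $\ell^{O(1)}$ of iterations of the sampler
of Theorem~\ref{thm:mixture} replaces each draw from $q_c$, with total
error $\delta$ over the run. The states of that sampler have relative
entropy at most $\exp(\ell^{O(1)})$ with respect to its target. By
Talagrand's and Markov's inequalities, they too have norm at most
$\exp(\ell^{O(1)})$, except with probability $\delta$. The same holds for
the coefficients of the least squares calls. The algorithm also gives up
if one of these bounds fails.

\head{Coupling exact and inexact runs.}
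Run this finite procedure twice, with the same radii and the same
underlying Gaussian vectors in all least squares calls. One copy uses
exact least squares and exact proximal maps. The other uses inexact
calls, and computes $\prox_R$ to accuracy $e^{O(\ell)}\delta_0$ by the
contraction of Section~\ref{sec:algo}.

Suppose that all stored vectors in the two copies differ by at most
$\alpha$. Additions and proximal maps are $1$-Lipschitz in each argument.
Inside the sampler for $q_c$, the center $c$ affects only the linear part
of the potential. So both copies use the same channel, by
Lemma~\ref{lem:mixture}. By part (2) of that lemma and Pinsker's
inequality, we can couple their observations to agree except with
probability $e^{O(\ell)}\alpha$. If they agree, the two least squares
problems have the same Hessian, which is at least $I$ in $\|\cdot\|_w$.
Their linear terms differ by $\ip{c-c'}{\cdot}_w$, so their solutions
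differ by at most $\|c-c'\|_w$.

Each operation therefore replaces $\alpha$ by at most
$e^{O(\ell)}(\alpha+\delta_0)$. For a suitable
$\delta_0=\exp(-\ell^{O(1)})$, every implemented run can thus be coupled
with an ideal run so that their outputs are within distance $\delta$,
except with probability $O(\delta)$.

The proof of Lemma~\ref{lem:radii} tolerates an error $\eps/(100mU)$ in
each coordinate of each sample. Such errors add $O(\eps^2)$ to
\eqref{eq:median}, and the threshold $\frac34$ leaves room for them in
both tests. So the induction of Section~\ref{sec:algo} applies to the
radii that are actually computed. We conclude that the implemented output
$Y'$ can be coupled with $Y\sim\mu$ so that $\|Y'-Y\|_2\le\delta$, except
with probability $\eps/\sqrt2+\eps/10+\ell^{O(1)}\delta$.

\head{From distance to total variation.}
We return $Y'+\varsigma Z$. Here $Z$ is an independent centered Gaussian
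on $\Lin$ whose covariance has eigenvalues in $[1,m^2]$. With an exact
least squares call we take $Z\sim\N_\one$. On a graph no solver is
needed. Fix a spanning tree, and put independent standard Gaussians on
the non-tree edges for flows, or on the tree edges for voltages. These
values extend uniquely to a vector $Z\in\Lin$, in $O(m)$ time.

Two translates of $\varsigma Z$ at distance at most $\delta$ are within
total variation distance $\delta/\varsigma$. Translating $\mu$ by
$h\in\Lin$ changes it in total variation by at most
\[
 \tfrac12\E_\mu\Big|\sum_e\phi_e'(y_e)h_e\Big|\le e^{O(\ell)}\|h\|_2 ,
\]
by Lemma~\ref{lem:crude} and Fact~\ref{fact:oned}. The error beyond that
of the ideal algorithm is therefore at most
$\ell^{O(1)}\delta+\delta/\varsigma+e^{O(\ell)}\varsigma$. Our choice of
parameters makes this at most $\eps/10$. \qed

\end{document}
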